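# How memory starts to pay: Phase boundaries and critical exponents in hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** At what noise level do past observations improve the estimate of a hidden state, and how abruptly? We study the discord between the Bayesian filter and the current observation in hidden Markov models. For a class of dynamics that includes the symmetric $n$-state model and diffusion on rings, tori, and hypercubes, we derive the exact phase boundary by comparing a return time with a passage time. The symmetric model is re-entrant for $n\ge3$. A particle that diffuses slowly on a ring of four or more sites benefits from memory at every noise level. We also prove that, for invertible dynamics, the discord cannot jump. It rises as a power law with a log-periodic amplitude, and the exponent can be small enough to mimic a first-order transition.

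## I. Introduction

An observer who follows a fluctuating system through a noisy sensor can act on the latest reading or combine it with earlier ones. The choice arises in communications, in information engines [1,2], and in cellular sensing [3]. Hidden Markov models (HMMs) offer a simple setting in which to study it. With two hidden states, there is a range of noise levels in which the best estimate ignores the past. Phamdo and Farvardin [4] calculated critical error rates for symmetric models. Ordentlich and Weissman [5] gave necessary and sufficient conditions for two-state chains with general memoryless sensors, and a sufficient condition for more general processes.

Bechhoefer [2] and Lathouwers and Bechhoefer [6] treated the end of this range as a phase transition. Their order parameter, the *discord*, measures how often estimates with and without memory differ. Reference [6] obtained a critical error probability for symmetric $n$-state models by arguing that the first disagreement follows a long run of identical observations. Diffusion on a ring was studied only numerically. Simulations in both works suggested that the discord sometimes jumps and sometimes rises continuously, and the distinction was left open.

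In this paper, we determine both the location and the order of the transition for a broad class of chains with any number of states. Section II fixes the notation. In Sec. III, we derive a necessary and sufficient condition for memory to pay, and in Secs. IV and V we apply and extend it. The resulting phase diagram of the symmetric model has a second boundary that is missing from Ref. [6]. In Sec. VI, we rule out jumps and give the critical exponent. The appendices contain the longer proofs.

## II. State estimation and discord

The hidden state takes values $1,\dots,n$, with $A_{xx'}=P(x_{t+1}=x\mid x_t=x')$. The chain is irreducible and aperiodic, with stationary distribution $\pi$. Symbols from a finite alphabet are emitted with probabilities $B_{yx}=P(y_t=y\mid x_t=x)>0$. We write $O_y=\mathrm{diag}(B_{y1},\dots,B_{yn})$, $e_x$ for a unit vector, and $\mathbf 1$ for the vector of ones.

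We work in the steady state. A *history* $\omega=(\omega_1,\omega_2,\dots)$ lists the past observations $\omega_k=y_{-k}$, most recent first. The prediction $q_x(\omega)=P(x_0=x\mid\omega)$ obeys

$$
q(y\omega)=\frac{AO_y\,q(\omega)}{P(y\mid\omega)},\qquad P(y\mid\omega)=\mathbf 1\cdot O_y\,q(\omega), \tag{1}
$$

where $y\omega$ is the history extended by a new observation $y$.

All sufficiently long products of the matrices $AO_y$ are strictly positive. By Birkhoff's contraction theorem [7], Eq. (1) therefore forgets its initial condition, uniformly in $\omega$ and locally uniformly in $A$ and $B$. Thus $q$ is jointly continuous in $(\omega,A,B)$, where histories carry the compact product topology. Its entries are bounded below by a positive constant, and every finite word of observations has positive probability.

The filter estimate $\hat x^{\rm f}$ maximizes $B_{y_0x}\,q_x(\omega)$ over $x$. The naive estimate $\hat x^{\rm o}$ depends only on $y_0$, and we resolve ties in its favor. The discord of Ref. [6] and the gain in accuracy are

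$$
D=2P(\hat x^{\rm f}\ne\hat x^{\rm o}),\qquad \Gamma=P(\hat x^{\rm f}=x_0)-P(\hat x^{\rm o}=x_0). \tag{2}
$$

One is positive exactly when the other is, and we then say that *memory pays*.

Our main sensor has *uniform noise*. It reports the correct state with probability $1-b$ and each other state with probability $b/(n-1)$, where $0<b<(n-1)/n$. Its likelihood ratio is

$$
r=(n-1)(1-b)/b>1. \tag{3}
$$

As in Ref. [6], we then take $\hat x^{\rm o}=y_0$. This is the best memoryless rule when $\pi$ is uniform, and also wherever $D=0$. The filter overrules an observation $y$ exactly when $q_x>rq_y$ for some $x$.

## III. Critical point for uniform noise

Let $u_k$ and $l_k$ be the largest and smallest entries of $A^k$. Each entry of $A^{k+1}=A^kA$ is an average of entries of $A^k$, so $u_k$ is nonincreasing and $l_k$ is nondecreasing. We call the chain *polar* if there are states $i\ne j$ such that

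$$
(A^k)_{ii}=u_k,\qquad (A^k)_{ji}=l_k\qquad\text{for all }k\ge1. \tag{4}
$$

For diffusion, $i$ and $j$ are opposite poles of the lattice.

Start the chain at $i$. Let $F(z)$ be the generating function of the first return time. Let $W(z)=\sum_{k\ge1}z^kP(x_k=j,\ x_1,\dots,x_k\ne i)$. If $A$ is symmetric, reversing paths shows that $W$ is the generating function of the first-passage time from $j$ to $i$. Our first result is the following.

*For a polar chain with uniform noise, let $z\in(0,1)$ solve $F(z)=1/r$. Then*

$$
D>0\quad\Longleftrightarrow\quad W(z)<F(z)^2. \tag{5}
$$

To prove this, we must control all histories at once. After an observation $y$, the posterior is

$$
(1-h)\,q+h\,e_y,\qquad h=\frac{(r-1)q_y}{1+(r-1)q_y}.
$$

Let $h_k$ be the value of $h$ when $\omega_k$ was observed, and put $S_0=1$ and $S_k=\prod_{m\le k}(1-h_m)$. Since $q$ is bounded below, $S_k\to0$. Iterating the update gives

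$$
q(\omega)=\sum_{k\ge1}w_k\,A^ke_{\omega_k},\qquad w_k=S_{k-1}-S_k>0. \tag{6}
$$

Suppose that $S_k\ge\zeta^k$ for all $k$, with $0<\zeta<1$. For any bounded nonincreasing sequence $g_k$, summation by parts gives

$$
\sum_{k\ge1}w_kg_k=g_1-\sum_{k\ge1}S_k(g_k-g_{k+1})\le(1-\zeta)\sum_{k\ge1}\zeta^{k-1}g_k. \tag{7}
$$

We use this inequality twice. First, let $Q=\max_{x,\omega}q_x(\omega)$ and $\zeta=1/[1+(r-1)Q]$, so that $1-h_m\ge\zeta$ for every history. Taking $g_k=u_k$ gives $Q\le(1-\zeta)\sum_k\zeta^{k-1}u_k$. Since $1-\zeta=(r-1)Q\zeta$, this implies $\zeta\ge z$, where $z\in(0,1)$ is the unique root of

$$
(r-1)\sum_{k\ge1}u_kz^k=1. \tag{8}
$$

Hence $1-h_m\ge z$ for every history. Second, taking $g_k=u_k-rl_k$ gives, for all $x$, $y$, and $\omega$,

$$
q_x(\omega)-rq_y(\omega)\le\delta\equiv(1-z)\sum_{k\ge1}z^{k-1}(u_k-rl_k). \tag{9}
$$

We have not yet used Eq. (4), so $\delta\le0$ implies $D=0$ for *every* chain.

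For a polar chain, consider the constant history $i^\infty$. All its $h_k$ have the same value $h$. Equation (6) gives $q_i=h\sum_k(1-h)^{k-1}u_k$, while $h=(r-1)(1-h)q_i$. Thus $1-h$ solves Eq. (8), and

$$
q^*\equiv q(i^\infty)=(1-z)\sum_{k\ge1}z^{k-1}A^ke_i .
$$

It follows that $q_i^*-rq_j^*=\delta$, so the bound (9) is attained. If $\delta>0$, continuity shows that the filter overrules $j$ after a sufficiently long finite run of $i$. That event has positive probability. Therefore $D>0$ exactly when $\delta>0$.

Finally, splitting paths at their visits to $i$ gives $\sum_{k\ge1}u_kz^k=F/(1-F)$ and $\sum_{k\ge1}l_kz^k=W/(1-F)$. Equation (8) becomes $F(z)=1/r$, the familiar equation of a pinning model [8], and

$$
\delta=\frac{1-z}{z}\,\frac{F^2-W}{F(1-F)}. \tag{10}
$$

This proves Eq. (5).

The two ends of the noise range have simple interpretations. As $b\to0$, we have $z\to0$, $F\simeq u_1z$, and $W\simeq l_dz^d$, where $d$ is the least number of steps from $i$ to $j$. Memory is therefore useless at low noise if $d=1$, and it pays at arbitrarily low noise if $d\ge3$.

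At the highest noise, $z\to1$. For symmetric $A$, the mean return time is $n$, so $F^2-W=(\tau-2n)(1-z)+O[(1-z)^2]$, where $\tau$ is the mean passage time between the poles. Memory pays in this limit if $\tau>2n$ and does not if $\tau<2n$.

## IV. Phase diagrams

### A. Resetting chains and symmetric $n\times n$ HMMs

Consider a system that keeps its state with probability $\theta\in(0,1)$ and otherwise draws a new one from $\pi$. Then $A^k=\theta^kI+(1-\theta^k)\pi\mathbf 1^{\mathsf T}$. The chain is polar, with $i$ a most probable state and $j$ a least probable one.

At the fixed point $q^*$, the components other than $q_i$ are proportional to $\pi$. On such vectors, observing $i$ maps the ratio $X=q_i/q_j$ to

$$
X'=\frac{\theta r\pi_jX+(1-\theta)\pi_iL}{\theta\pi_j+(1-\theta)\pi_jL},\qquad L=r\pi_jX+1-\pi_i .
$$

This fractional-linear map has positive coefficients. It has one positive fixed point $X^*$, and $X'-X$ equals $X^*-X$ times a positive smooth factor. Since $\delta=q_j^*(X^*-r)$, we can test the sign of $\delta$ by setting $X=r$. Memory pays exactly when

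$$
\theta\,r(r-1)\,\pi_j>(1-\theta)(r\pi_j-\pi_i)(r^2\pi_j+1-\pi_i). \tag{11}
$$

For $n=2$, this covers the models of Ref. [6] with asymmetric transitions and symmetric noise.

For uniform $\pi$, we recover the symmetric $n\times n$ model, whose transition probability is $a=(1-\theta)(n-1)/n$. Equation (11) becomes

$$
a<\frac{(n-1)r}{(r+1)(r+n-1)}=\frac{(n-1)\,b(1-b)}{n-1-(n-2)b}. \tag{12}
$$

Equivalently, the roots

$$
b_\pm=\frac{n-1+(n-2)a\pm\sqrt{(n-2)^2a^2-2n(n-1)a+(n-1)^2}}{2(n-1)} \tag{13}
$$

are real and $b_-<b<b_+$.

The root $b_-$ is the threshold found in Ref. [6], but $b_+$ can also be physical. The bound in Eq. (12) tends to $(n-1)/(2n)$ as $r\to1$ and is largest at $r=\sqrt{n-1}$. Thus, for $n\ge3$ and

$$
\frac{n-1}{2n}<a<\frac{n-1}{(1+\sqrt{n-1})^2},
$$

both roots lie below $(n-1)/n$. The phase diagram is *re-entrant*: memory is useless at low noise, pays at intermediate noise, and is useless again at high noise. For $n=10$ and $a=1/2$, the window is $b_\pm=(13\pm\sqrt7)/18$, or about $0.575<b<0.869$, while the sensor stays informative up to $b=0.9$.

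### B. Diffusing particle

Now let a particle stay in place with probability $1-a$ and otherwise hop to a random neighbor. Appendix A shows that this chain is polar on every distance-regular graph, including hypercubes, when $a\le1/2$. On rings with $n\ge4$, and on tori built from them, it is polar for $a\le2/3$.

On a ring, put $1/z=1-a+a\cosh\kappa$ with $\kappa>0$. Then

$$
F=1-\frac{a\sinh\kappa\,\tanh(n\kappa/2)}{1-a+a\cosh\kappa},\qquad W=\frac{C}{\cosh(n\kappa/2)}, \tag{14}
$$

where $C=1$ for even $n$ and $C=\cosh(\kappa/2)$ for odd $n$. Together with $r=1/F$, Eqs. (5) and (14) give the whole phase diagram.

Two consequences are derived in Appendix A. First, *for $n\ge4$ and $a\le1/2$, memory pays at every noise level*. The smooth onset seen numerically in Ref. [6] for four sites therefore has no positive threshold behind it in this range. Second, for $n=4$ and $a\le2/3$, memory pays exactly when

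$$
\left[\frac{b}{3(1-b)}\right]^2<\frac{2(1-a)^2}{a^2}-1. \tag{15}
$$

For $1/2<a<2-\sqrt2$, the usual order of the phases is reversed: memory pays only *below* a critical noise level.

## V. More symbols than states

The argument extends to sensors that report a level of confidence. Suppose that each symbol $y$ points to a state $\sigma(y)$. Specifically, $B_{yx}$ has one value for all $x\ne\sigma(y)$ and is $r_y>1$ times larger for $x=\sigma(y)$. The naive estimate is $\sigma(y_0)$.

Let $r_+$ and $r_-$ be the largest and smallest $r_y$. Assume that the chain is polar, that a symbol of strength $r_+$ points to $i$, and that one of strength $r_-$ points to $j$. Then

$$
D>0\quad\Longleftrightarrow\quad r_+r_-W(z)<1,\qquad\text{where }F(z)=1/r_+. \tag{16}
$$

Indeed, Eq. (6) holds with $e_{\sigma(\omega_k)}$ in place of $e_{\omega_k}$ and with $r_{\omega_k}$ in the definition of $h_k$. The bound $1-h_m\ge z$ holds with $r_+$ in Eq. (8). Hence

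$$
q_x-r_yq_{\sigma(y)}\le(1-z)\sum_{k\ge1}z^{k-1}(u_k-r_-l_k).
$$

An infinite run of the strongest symbol, followed by the weakest, attains this bound. The right-hand side has the sign of $F-r_-W$, which proves Eq. (16).

The binned Gaussian sensors of Ref. [6] are a two-state special case, for which the theory of Ref. [5] also applies.

## VI. Order of the transitions

### A. Absence of jumps

Our second result needs neither polarity nor uniform noise.

*Let $A$ be invertible and let $B$ have pairwise distinct columns. Then the filter has a tie with probability zero. For any fixed naive rule, $D$ is continuous in $(A,B)$ at every such model.*

The proof is in Appendix B. For these models, a jump can arise only if the naive rule itself changes. The discontinuities reported in Refs. [2,6] for invertible models, including the higher-order ones, must therefore be steep continuous rises.

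### B. Critical exponent

We return to polar chains with uniform noise. Let $\theta$ denote the second-largest modulus of an eigenvalue of $A$, which agrees with its meaning in Sec. IV A. We assume that

1. $A$ is invertible;
2. every off-diagonal entry of $A$ is smaller than $u_1$;
3. $\limsup_k(u_k-\pi_i)^{1/k}=\theta$.

The last condition is automatic for uniform $\pi$. In that case each column of $A^k-\pi\mathbf 1^{\mathsf T}$ sums to zero, so all its entries are bounded in modulus by $n(u_k-1/n)$. All three conditions hold for resetting chains, for the walks of Sec. IV B with $a<1/2$, and at the transition in Eq. (15).

With $u_0=1$, define

$$
\chi(s)=1-rs+(r-1)\sum_{k\ge1}(u_{k-1}-u_k)s^k. \tag{17}
$$

This function has exactly two zeros in $(0,1/\theta)$, namely $z_1=z<1$ and $z_2>1$. Put

$$
\Lambda=\frac1{(r+n-1)z_1},\qquad \rho=\frac{z_1}{z_2},\qquad \beta=\frac{\ln\Lambda}{\ln\rho}. \tag{18}
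$$

Our third result, proved in Appendix C, is the following.

*Let $b_{\rm c}\in(0,(n-1)/n)$ be a boundary point of the phase in which memory pays, and evaluate Eq. (18) there. As $b\to b_{\rm c}$ within that phase,*

$$
D=\delta^{\beta}\,\Psi(\ln\delta)\,[1+o(1)],\qquad \Gamma=\delta^{1+\beta}\,\Phi(\ln\delta)\,[1+o(1)]. \tag{19}
$$

*The functions $\Psi$ and $\Phi$ are positive, continuous, and periodic with period $\ln(1/\rho)$. If $\beta<1$, then $\Psi$ is not constant.*

At a simple zero of $\delta$, we have $\delta\propto|b-b_{\rm c}|$ to leading order. The mechanism behind Eq. (19) is easy to describe. A run of length $k$ has probability of order $\Lambda^k$ and brings the prediction within $\rho^k$ of $q^*$. Only runs with $\rho^k\lesssim\delta$ can overrule an observation. Discreteness produces log-periodic amplitudes in a similar way in random-field Ising chains [9] and other disordered systems [10].

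For the symmetric $n\times n$ model, the critical fixed point is $q^*=(r,1,\dots,1)/(r+n-1)$, and $\Lambda$ is the probability of observing $i$ given $q^*$. The polynomial $(1-\theta s)\chi(s)$ is quadratic, with $z_1z_2=1/(r\theta)$. Using equality in Eq. (12), we find

$$
\Lambda=(1-b_{\rm c})^2+\frac{b_{\rm c}^2}{n-1},\qquad \rho=\frac{a}{(n-1)\Lambda}. \tag{20}
$$

These formulas apply at both $b_-$ and $b_+$, which are simple zeros of $\delta$ when they are distinct. For two states and $a<1/4$,

$$
\beta=\frac{\ln(1-2a)}{\ln[a/(1-2a)]}<1. \tag{21}
$$

Thus $\beta\approx0.47$ at $a=0.2$, $\beta\approx0.11$ at $a=0.1$, and $\beta\approx0.004$ at $a=0.01$. In the last case, reducing $\delta$ by ten orders of magnitude lowers $\delta^\beta$ by only about 10%. The apparently first-order transitions at small $a$ and the continuous ones at larger $a$ [2] belong to a single line of continuous transitions with a varying exponent.

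## VII. Conclusion

For polar chains, the comparison $W<F^2$ decides whether memory improves a state estimate. It yields the known threshold of the symmetric model, adds a second boundary, and solves the diffusing particle. At the boundary, the discord and the gain grow with exponents $\beta$ and $1+\beta$.

Memory that helps only at intermediate noise has been found elsewhere. Sivak and Thomson [3] obtained smooth crossovers in a model of cellular regulation. Tottori and Kobayashi [11] obtained re-entrant transitions when memory is noisy and costly. In Eq. (12), memory is perfect and free, and a third hidden state is enough to produce re-entrance. McCulloch and Nahum [12] have recently studied a different transition, in which a filter loses track of a diffusing target on a large lattice. The transitions here already occur with a few states.

For nonpolar chains, Eq. (9) gives a sufficient condition for zero discord, and the continuity result still applies. Their exact phase boundaries and exponents remain open.

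## Appendix A: Phase diagram of the diffusing particle

On a distance-regular graph, $(A^k)_{xx'}=f_k(d)$ depends only on the distance $d$ between $x$ and $x'$. Let $p_d$ and $p'_d$ be the probabilities of stepping outward and inward from distance $d$. The differences $g_k(d)=f_k(d)-f_k(d+1)$ obey

$$
g_{k+1}(d)=(1-p_d-p'_{d+1})\,g_k(d)+p'_d\,g_k(d-1)+p_{d+1}\,g_k(d+1).
$$

The coefficients are nonnegative for $a\le1/2$. On a ring, $p_d+p'_{d+1}\le3a/2$, so $a\le2/3$ suffices. Since $g_0\ge0$, every $f_k$ is nonincreasing, and Eq. (4) holds with $j$ farthest from $i$.

If $A$ and $A'$ are polar, all the matrices $A^k\otimes A'^{\,m}$ with $k,m\ge0$ attain their extreme entries at the same two positions. So do their convex combinations. In particular, this holds for every power of $cA\otimes I+(1-c)I\otimes A'$ with $0<c<1$, which covers tori.

On the ring, the generating function for first passage from site $x$ to site $0$ solves

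$$
f(x)=z\{(1-a)f(x)+\tfrac a2[f(x-1)+f(x+1)]\},\qquad f(0)=f(n)=1.
$$

The solution is $f(x)=\cosh[\kappa(n/2-x)]/\cosh(n\kappa/2)$. Equation (14) follows from $F=z[1-a+af(1)]$ and $W=f(\lfloor n/2\rfloor)$.

Put $c=\cosh\kappa>1$ and $\alpha=(1-a)/a$. For $n=4$, let $V=2c^2-1$. Then $W=1/V$ and $F=(\alpha+c/V)/(\alpha+c)$, so $F^2-W$ has the sign of

$$
(\alpha V+c)^2-V(\alpha+c)^2=(V-1)\,[(2\alpha^2-1)c^2-\alpha^2].
$$

This is always positive if $\alpha\ge1$ and always negative if $2\alpha^2\le1$. Otherwise it is positive for $c^2>\alpha^2/(2\alpha^2-1)$, and at that threshold $F^2=W=2\alpha^2-1$. Since $F=1/r$ decreases with $c$, Eq. (15) follows.

For $n=5$ and $a=1/2$, let $V=4c^2-2c-1$. Then $W=1/V$ and $F=(4c^2-2)/[V(1+c)]$, so $F^2-W$ has the sign of

$$
(4c^2-2)^2-V(1+c)^2=(c-1)(12c^3+6c^2-9c-5)>0 .
$$

For general $n$, put $t=\tanh(n\kappa/2)$. The condition $F^2>W$ reads

$$
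\frac{a\sinh\kappa}{1-a+a\cosh\kappa}<\frac{1-\sqrt C}{t}+\sqrt C\,\frac{1-(1-t^2)^{1/4}}{t}.
$$

Fix $\kappa$ and the parity of $n$. The left side increases with $a$. The right side increases with $t$, because $C\ge1$ and $1-(1-t^2)^{1/4}$ has nonnegative Taylor coefficients. The cases $n=4$ and $n=5$ at $a=1/2$ therefore imply the condition for all $n\ge4$ and $a\le1/2$.

## Appendix B: Continuity of the discord

Under the hypotheses of Sec. VI A, we show that

$$
P(\eta\cdot q=0)=0\qquad\text{for every vector }\eta\ne0. \tag{B1}
$$

This is an analog, for filters, of Furstenberg's lemma on products of independent random matrices [13].

Suppose that the event $E=\{\eta\cdot q=0\}$ has positive probability. By Lévy's zero-one law, there is a sequence of finite words $w=(\omega_1,\dots,\omega_k)$ with $P(E^c\mid w)\to0$. Write $\omega=w\omega'$ and $M_w=AO_{\omega_1}\cdots AO_{\omega_k}$, so that $q(\omega)\propto M_wq(\omega')$.

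Given $w$, the law of $\omega'$ has the following density with respect to the stationary law:

$$
\frac{\mathbf 1\cdot M_wq(\omega')}{\mathbf 1\cdot M_w\pi}\ge c_0\equiv\min_{x,\omega}q_x(\omega)>0 .
$$

Since $M_w$ is invertible, we can normalize $M_w^{\mathsf T}\eta$ to a unit vector $\eta_w$. Then

$$
\langle|\eta_w\cdot q|\rangle\le P(\eta_w\cdot q\ne0)\le P(E^c\mid w)/c_0\to0,
$$

where brackets denote the stationary average. Any limit point $\eta_\infty$ satisfies $\eta_\infty\cdot q=0$ almost surely. By continuity and the positivity of word probabilities, it does so for every history. Hence the span $\mathcal V$ of all predictions is a proper subspace of $\mathbb R^n$.

Equation (1) gives $AO_y\mathcal V\subseteq\mathcal V$. Summing over $y$ gives $A\mathcal V\subseteq\mathcal V$. Invertibility then gives $A\mathcal V=\mathcal V$, and so $O_y\mathcal V\subseteq\mathcal V$. Because the columns of $B$ are distinct, every coordinate projection is a polynomial in the $O_y$. Since $\mathcal V$ contains a strictly positive vector, it contains every $e_x$. This contradiction proves Eq. (B1).

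The discord is the average of a bounded function of $(q,B)$ that is continuous away from the ties $B_{yx}q_x=B_{yx'}q_{x'}$. Ties have probability zero by Eq. (B1). The law of $q$ is weakly continuous in $(A,B)$, because word probabilities and $q(\omega)$ are continuous. Therefore $D$ is continuous.

## Appendix C: Calculation of the critical exponent

### 1. Critical histories

Let $\mathcal P$ be the set of pairs $(i,j)$ that satisfy Eq. (4). At $b_{\rm c}$ we have $\delta=0$. Suppose that $q_x(\omega)=rq_y(\omega)$ there, so that Eq. (9) is an equality.

All $w_k$ are positive, so $(A^k)_{x\omega_k}=u_k$ and $(A^k)_{y\omega_k}=l_k$ for every $k$. Also, $S_k=z^k$ whenever $u_k>u_{k+1}$. Conditions 1 and 3 imply that $u_k$ is not eventually constant. Hence $1-h_m=z$ for every $m$.

This means that component $\omega_m$ of $q(\omega_{m+1},\omega_{m+2},\dots)$ equals $(1-z)\sum_kz^{k-1}u_k$, the largest value allowed by Eqs. (6) and (7). That requires $A_{\omega_m\omega_{m+1}}=u_1$, and so $\omega_{m+1}=\omega_m$ by condition 2. Likewise $\omega_1=x$. Thus $\omega=x^\infty$ and $(x,y)\in\mathcal P$.

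By compactness, for any fixed $K$ and $b$ close enough to $b_{\rm c}$, the inequality $q_x>rq_y$ requires $(x,y)\in\mathcal P$ and $\omega_1=\dots=\omega_K=x$. In particular, different $x$ give disjoint events. Write $\Delta(q)=q_i-rq_j$ and define

$$
H(t)=\sum_{(i,j)\in\mathcal P}P[\Delta(q)>(1-t)\delta],\qquad 0<t\le1 .
$$

The probability of observing $j$ after a long run of $i$ tends to $c_1=[1+(r-1)q_j^*]/(r+n-1)$, which is the same for all pairs. When $i$ overrules $j$, the contribution to $\Gamma$ is $\Delta(q)/(r+n-1)$. Therefore

$$
D=2c_1H(1)[1+o(1)],\qquad \Gamma=\frac{\delta}{r+n-1}\int_0^1H(t)\,dt. \tag{C1}
$$

### 2. Spectrum of a run

Fix a pair in $\mathcal P$. Put $M=(r+n-1)AO_i=A[I+(r-1)e_ie_i^{\mathsf T}]$ and $R(s)=(I-sA)^{-1}$. The determinant formula for a rank-one perturbation gives

$$
\det(I-sM)=\frac{\det(I-sA)}{1-s}\,\chi(s),\qquad \chi(s)=(1-s)\{1-(r-1)[R_{ii}(s)-1]\}.
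$$

This expression for $\chi$ agrees with Eq. (17). The factor multiplying $\chi$ has no zeros in $|s|<1/\theta$.

By condition 3, the series in Eq. (17) has radius of convergence $1/\theta$. It is a rational function with nonnegative Taylor coefficients, so Pringsheim's theorem gives $\chi\to+\infty$ as $s\uparrow1/\theta$. On $[0,1/\theta)$, the function $\chi$ is strictly convex, with $\chi(0)=1$ and $\chi(1)=-(r-1)\pi_i<0$. It thus has two simple zeros there, $z_1<1<z_2$.

On any circle of radius between $z_1$ and $z_2$, the term $rs$ strictly dominates the rest of Eq. (17). By Rouché's theorem, $z_1$ is the only zero in $|s|<z_2$. On $|s|=z_2$, a zero requires equality in the triangle inequality, which forces $s=z_2$. So $1/z_1$ and $1/z_2$ are simple eigenvalues of $M$, and all the others have smaller modulus.

Direct substitution gives right and left eigenvectors

$$
v_m=[R(z_m)-I]e_i,\qquad \xi_m=R(z_m)^{\mathsf T}e_i,\qquad m=1,2 .
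$$

They satisfy $v_1\propto q^*$, $\xi_1>0$, and

$$
\xi_m\cdot v_m=z_mR_{ii}'(z_m)=-\frac{z_m\chi'(z_m)}{(r-1)(1-z_m)}>0 .
$$

We need two further signs. With $\Pi=\pi\mathbf 1^{\mathsf T}$,

$$
R(z_2)=\sum_{k\ge0}z_2^k(A^k-\Pi)+\frac{\Pi}{1-z_2}. \tag{C2}
$$

Since $(A^k)_{ji}\le\pi_j$ for all $k$, component $j$ of $v_2$ is negative. Component $i$ equals $1/(r-1)$. Hence $\Delta(v_2)>0$.

Next, Eqs. (4) and (C2) show that $\xi_2\cdot A^ke_x\le\gamma_k\equiv\xi_2\cdot A^ke_i$, and that $\gamma_k$ is bounded and nonincreasing. For $k=1$, the deficit is at least $u_1-A_{ix}$. Equations (6) and (7) now give

$$
\xi_2\cdot q(\omega)\le\xi_2\cdot q^*-h_1(u_1-A_{i\omega_1}).
$$

Here $\xi_2\cdot q^*=0$, because the two vectors belong to different eigenvalues. By condition 2, $\xi_2\cdot q(\omega)$ is negative and bounded away from zero on the set $\omega_1\ne i$.

### 3. Sum over run lengths

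Rescale by positive factors so that $v_1=q^*$ and $\xi_m\cdot v_m=1$. Almost every history has the form $i^k\omega'$ with $\omega'_1\ne i$. Put $q'=q(\omega')$. The spectral decomposition of $M^k$ gives

$$
P(i^k\mid\omega')=\Lambda^k(\xi_1\cdot q')[1+O(\rho^k)],
$$

$$
\Delta[q(i^k\omega')]=\delta-\rho^k[\varphi(\omega')+o(1)],\qquad \varphi=-\Delta(v_2)\,\frac{\xi_2\cdot q'}{\xi_1\cdot q'}. \tag{C3}
$$

Here $\Lambda$ and $\rho$ are evaluated at $b$, and $\varphi$ at $b_{\rm c}$. The error terms vanish uniformly in $\omega'$ as $k\to\infty$ and $b\to b_{\rm c}$. Note that $\Lambda=P(i\mid i^\infty)<1$. The signs found above place $\varphi$ between two positive constants.

Define

$$
G_b(\varepsilon)=\sum_{(i,j)\in\mathcal P}\big\langle(\xi_1\cdot q')\,\mathbb 1[\omega'_1\ne i,\ \varphi(\omega')<\varepsilon]\big\rangle_b ,\qquad G=G_{b_{\rm c}} .
$$

Each level set of $\varphi$ confines $q'$ to a hyperplane, so $G$ is continuous by Eq. (B1). Weak continuity of the law of $\omega'$ then gives $G_b\to G$ uniformly. Moreover, $G$ vanishes for small $\varepsilon$ and is a positive constant for large $\varepsilon$. It is therefore uniformly continuous in $\ln\varepsilon$.

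Runs of bounded length do not contribute to $H(t)$ near $b_{\rm c}$, by Sec. C1. By Eq. (C3), long runs contribute only if $\rho^k$ is at most a constant times $\delta$. Each such length contributes

$$
\Lambda^k\,[G(t\delta\rho^{-k})+o(1)],
$$

uniformly in $t$. Lengths $k>2\ln\delta/\ln\rho$ contribute $\delta^{2\beta+o(1)}$ at most in total and can be dropped.

For the remaining lengths, $k=O(|\ln\delta|)$. The function $\delta(b)$ is analytic and not identically zero, so $|b-b_{\rm c}|\,|\ln\delta|\to0$. We may therefore replace $\Lambda^k$ and $\rho^k$ by their values at $b_{\rm c}$, up to factors $1+o(1)$. The contributing values of $\Lambda^k$ sum to $O(\delta^\beta)$. Thus, uniformly in $t$,

$$
H(t)=N(t\delta)+o(\delta^\beta),\qquad N(\varepsilon)=\sum_{k\in\mathbb Z}\Lambda^k\,G(\varepsilon\rho^{-k}).
$$

The function $N$ is positive and continuous, and shifting the index gives $N(\rho\varepsilon)=\Lambda N(\varepsilon)$. Hence $N(\varepsilon)=\varepsilon^\beta\Psi_0(\ln\varepsilon)$, where $\Psi_0$ has period $\ln(1/\rho)$. Substituting in Eq. (C1) proves Eq. (19), with

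$$
\Psi=2c_1\Psi_0,\qquad \Phi(x)=\frac1{r+n-1}\int_0^1t^\beta\,\Psi_0(x+\ln t)\,dt .
$$

Finally, fix $y\ne i$. Histories beginning with $y\,i^k$ have probability at least a constant times $\Lambda^k=\rho^{\beta k}$. Their values of $\varphi$ lie within $O(\rho^k)$ of $\varphi(y\,i^\infty)$. If $\beta<1$, then $G$ is not Lipschitz near that point. Neither is $N$, which is $G$ plus a nondecreasing function. So $\Psi$ cannot be constant.
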